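\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\pE}{\mathop{\widetilde{\mathbb{E}}}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sos}{sos}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dfc}{def}
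\DeclareMathOperator{\cl}{cl}
\allowdisplaybreaks

\begin{document}
\title{A Doubly Exponential Sum-of-Squares Threshold\\ for Refuting Random Quantum $k$-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chan and Xu showed that random quantum $3$-SAT can be strongly refuted at a sufficiently large constant density. We determine how large this constant is for quantum $k$-SAT: the threshold density for the Sum-of-Squares hierarchy is $\exp(\Theta(k2^k))$. Above it, constant degree gives a strong refutation. Below it, even linear degree returns value exactly $1$, although the ground energy is extensive from density $2^{k+2}$ onward. The main ingredient is geometric. Except with probability $\exp(-\Omega(k2^k))$, the product states orthogonal to a Haar-random $k$-qubit state support a distribution that is exactly pairwise uniform on the Bloch sphere.
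\end{abstract}

\tableofcontents

\section{Introduction}

An instance of quantum $k$-SAT, or $k$-QSAT, consists of $m$ rank-one projectors $\Pi_e$, each acting on $k$ out of $n$ qubits. Its value is $1-\frac1m\lambda_{\min}(\sum_e\Pi_e)$, and it is satisfiable if its value is $1$. The problem was introduced by Bravyi~\cite{Bra11} and is $\mathrm{QMA}_1$-complete for $k\ge3$~\cite{Bra11,GN16}.

In the random model of Laumann, Moessner, Scardicchio, and Sondhi~\cite{LMSS10}, there are $\Delta n$ clauses, and each forbids a Haar-random state on $k$ random qubits. The satisfiability threshold is $\Omega(2^k/k^2)$ by work of Ambainis, Kempe, and Sattath~\cite{AKS12}. It is $O(2^k/k)$ by work of Ravelomanana~\cite{Rav26}, who improved on Bravyi, Moore, and Russell~\cite{BMR10}. Once $\Delta\ge2^{k+2}$, a first-moment bound shows that the value is at most $1-2^{-k}/3$ with high probability (Lemma~\ref{lem:true-value}).

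To \emph{strongly refute} an instance is to certify that its value is bounded away from $1$. For classical random $3$-SAT, Feige~\cite{Fei02} conjectured that no efficient algorithm does so at any constant density. The main evidence is that the Sum-of-Squares (SoS) hierarchy needs linear degree whenever the predicate supports a pairwise uniform distribution~\cite{BGMT12,BCK15,KMOW17}; see~\cite{AOW15,CDX26} for the matching algorithms.

Chan and Xu~\cite{CX26} recently disproved the quantum analogue of Feige's hypothesis. They showed that constant-degree SoS strongly refutes random $3$-QSAT at some large, unspecified constant density. This leaves the central question about the model open:
\begin{quote}
At what density does refuting random $k$-QSAT become easy? Is there a substantial range in which instances are far from satisfiable but hard to refute?
\end{quote}
Kocurek and Nirkhe~\cite{KN25} proved SoS lower bounds for Hamiltonians made of signed Pauli terms, in part by lifting classical integrality gaps. We know of no such bound in the literature for Haar-random clauses, which have no preferred basis.

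We answer the question for SoS, up to the constant in the exponent. Write $\sos_D(\cI)$ for the upper bound on the value of $\cI$ given by degree-$D$ quantum SoS.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C,k_0>0$ such that the following holds for fixed $k$ and $\Delta$, with high probability over a random $k$-QSAT instance $\cI$ of density $\Delta$.
\begin{enumerate}
\item[(i)] If $k\ge k_0$ and $\Delta\le\exp(ck2^k)$, then $\sos_D(\cI)=1$ for some $D=\Omega_k(n)$.
\item[(ii)] If $k\ge3$ and $\Delta\ge\exp(Ck2^k)$, then $\sos_D(\cI)\le1-\exp(-Ck2^k)$ for some $D\le\exp(Ck^3)$. A classical deterministic polynomial-time algorithm certifies the same bound on the value.
\end{enumerate}
\end{theorem}

Part (i) is our main contribution. It exhibits a hard phase that runs from a singly exponential density to a doubly exponential one. Throughout this phase the ground energy is extensive, yet SoS cannot prove that it is nonzero without linear degree. Part (ii) extends the theorem of~\cite{CX26} to all $k$ and shows that the exponent in (i) has the right order.

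The same method applies at every polynomial density.

\begin{theorem}\label{thm:poly}
For all $A>0$ and $0<\epsilon<1/2$ there are $c,k_0>0$ such that the following holds. Let $k_0\le k\le n^{\epsilon/8}$ and $1\le\Delta\le n^A$, both possibly depending on $n$. With high probability, for some $D\ge n^{1-\epsilon}$,
\[ \sos_D(\cI)\ge1-\exp(-ck2^k). \]
If moreover $k\ge\log_2\log n$, then $\sos_D(\cI)=1$ with high probability.
\end{theorem}

So the energy per clause that SoS can certify is doubly exponentially small, while the truth is of order $2^{-k}$. The phenomenon found in~\cite{CX26} disappears altogether at locality $\log_2\log n$.

Our lower bounds concern the SoS hierarchy, not all algorithms. The constant $k_0$ is large, and we do not locate the threshold for small $k$.

\subsection{Proof Overview}

\paragraph{Reduction to a Single Clause}
A product state is an assignment of points of the Bloch sphere to the qubits. It satisfies a clause when a certain multilinear form $f$ vanishes. If the zero set of every clause supports a pairwise uniform distribution, then the classical construction of~\cite{BCK15,KMOW17} gives a pseudo-mixture of product states with zero energy. Entangled pairwise uniform states, which always exist for $k=3$~\cite{CX26}, do not suffice here. A small fraction of exceptional clauses can be satisfied by freezing their qubits, much as in the gluing argument of~\cite{AKS12}. The problem is therefore to bound the probability that a Haar-random clause is exceptional.

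\paragraph{From Holes to Small Amplitudes}
By duality, the zero set of an exceptional clause avoids a set $\{G\le0\}$, where $G$ is a mean-zero sum of functions of two coordinates. This resembles a hole event for a Gaussian analytic function. As in~\cite{ST05,SZZ08}, we show that the hole forces $\E\log|f|$ to be abnormally small. Those works fix the dimension and the hole. Here the dimension grows, and the hole depends on $f$ and may be arbitrarily rough.

We study the \emph{root} $z_l(x)$, the value of coordinate $l$ that makes $f$ vanish. It is a M\"obius function of each other coordinate, and a M\"obius map cannot vary much while its values stay in a set of small area. We deduce that the hole makes linearly many roots stable under noise. A convexity argument shows that each stable root costs $|f|$ a constant factor at a typical point. Hence a constant fraction of the $2^k$ amplitudes of the clause are exponentially small, which has probability $\exp(-\Omega(k2^k))$.

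\paragraph{Refutation from Near-Product Clauses}
For the upper bound we borrow from~\cite{CX26} the idea of using only clauses that are close to product states. In place of their bow-ties we use a local product-state approximation, in the spirit of Brand\~ao and Harrow~\cite{BH13}. It tolerates distance $e^{-O(k)}$ from a product state, and a clause is this close with probability $\exp(-O(k2^k))$.

\paragraph{Organization}
Section~\ref{sec:prelim} sets up notation. Section~\ref{sec:main} derives both theorems from three intermediate results. These are proved in Section~\ref{sec:zeros} (zero sets), Section~\ref{sec:pseudo} (pseudo-states), and Section~\ref{sec:refute} (refutation). Appendix~\ref{sec:deferred} contains two routine estimates.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural unless a base is shown.

\subsection{Pseudo-Expectation}

An operator on $n$ qubits has degree at most $D$ if it is a linear combination of Pauli operators of weight at most $D$. For even $D$, a \emph{degree-$D$ pseudo-state} is a linear functional $\pE$ on such operators with $\pE[I]=1$ and $\pE[O^\dagger O]\ge0$ whenever $O$ has degree at most $D/2$. Degree-$D$ pseudo-states form a compact set, and every genuine state defines one. The restriction of a pseudo-state to at most $D/2$ qubits is a genuine state. For $D\ge2k$, let
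\[ \sos_D(\cI)=\max_{\pE}\Big(1-\frac1m\sum_e\pE[\Pi_e]\Big), \]
so that $\val(\cI)\le\sos_D(\cI)\le1$.

\subsection{Forms on the Bloch Sphere}

Let $\B$ be the set of unit vectors of $\C^2$ up to phase, with its uniform probability measure. We write $|B|$ for the measure of $B\subseteq\B$. Put
\[ \dist(a,b)=\sqrt{1-|\langle a|b\rangle|^2}=|\det(a,b)|. \]
This is half the Euclidean distance between the Bloch vectors of $a$ and $b$. For uniform $b$, the overlap $|\langle a|b\rangle|^2$ is uniform on $[0,1]$.

A \emph{form} on $r$ qubits is a function $f(x)=\langle\psi|x_1\otimes\dots\otimes x_r\rangle$ with $\psi\in(\C^2)^{\otimes r}$, and $\|f\|=\|\psi\|$. Its modulus is a function on $\B^r$, with zero set $Z(f)$ and $\E|f|^2=2^{-r}\|f\|^2$. Fixing some coordinates gives a form of no larger norm, called a \emph{restriction}.

If $f\ne0$, then for almost every $x$, fixing all coordinates but the $l$-th leaves a nonzero linear form. Its unique zero is the \emph{root} $z_l(x)\in\B$, which does not depend on $x_l$.

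\subsection{$t$-Wise Uniform}

A distribution on $\B^r$ is \emph{$t$-wise uniform} if any $t$ coordinates are independent and uniform. A function on a product probability space has \emph{degree at most $t$} if it is a sum of bounded measurable functions of at most $t$ coordinates each. We write $F=\sum_SF^{=S}$ for the Efron--Stein decomposition; note that $\E|F^{=S}|\le2^{|S|}\E|F|$.

Let $x^{(j)}$ be $x$ with coordinate $j$ resampled. If $x'$ is $x$ with all coordinates in $T$ resampled, the Efron--Stein inequality says that every vector-valued $g$ satisfies
\begin{equation}\label{eq:ES}
\E\|g(x)-g(x')\|^2\le\sum_{j\in T}\E\|g(x)-g(x^{(j)})\|^2 .
\end{equation}
See~\cite[Chapter 8]{OD14} for background.

\subsection{Random Model}

An instance of density $\Delta$ has $m=\lceil\Delta n\rceil$ independent clauses. A clause $e$ has a uniformly random scope $(e_1,\dots,e_k)$ of distinct qubits and a projector $\Pi_e=\ket{\psi_e}\bra{\psi_e}$, with $\psi_e$ Haar-random. Let $f_e$ be the form of $\psi_e$. At constant density the scopes are distinct with high probability, so Theorem~\ref{thm:main} passes to the binomial model of~\cite{CX26} by conditioning on the number of clauses.

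\section{Proof of Main Theorem}\label{sec:main}

\begin{definition}[Flexible]
A vector $\psi\in(\C^2)^{\otimes k}$ with form $f$ is \emph{$t$-flexible} if $Z(g)$ supports a $t$-wise uniform distribution whenever $g$ is $f$ itself or is obtained from $f$ by fixing one coordinate to any value.
\end{definition}

Taking weak limits shows that the $t$-flexible vectors form a closed set. The next theorem is the heart of the paper and is proved in Section~\ref{sec:zeros}.

\begin{theorem}\label{thm:flexible}
For each $t\ge2$ there is $c_t>0$ such that, for all sufficiently large $k$, a Haar-random $k$-qubit state is $t$-flexible except with probability $\exp(-c_tk2^k)$.
\end{theorem}

\begin{definition}[Sparse]
The \emph{excess} of a collection of scopes is $\sum_e|e|-|\bigcup_ee|$. An instance is \emph{$(s,\theta)$-sparse} if every collection of $s'\le s$ clauses has excess at most $(1+\theta)s'$.
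\end{definition}

The following standard estimate is proved in Appendix~\ref{sec:deferred}.

\begin{lemma}\label{lem:sparse}
Fix $\theta>0$. Let $\Delta\ge1$ and $s=\lfloor\frac n{6k^2}(70k^2\Delta)^{-1/\theta}\rfloor$. If $s\to\infty$, then a random instance is $(s,\theta)$-sparse with high probability.
\end{lemma}

Section~\ref{sec:pseudo} turns flexible clauses into a pseudo-state.

\begin{proposition}\label{prop:pseudo}
Let $t\ge2$, $k\ge t+3$, $\theta>0$, and $\sigma=\frac{t-1}2-\theta>0$. Consider an $(s,\theta)$-sparse instance in which some qubits are frozen to points of $\B$. Suppose that each clause $e$ either
\begin{enumerate}
\item[(a)] has all its qubits frozen, to a zero of $f_e$, or
\item[(b)] is $t$-flexible and has at most one frozen qubit.
\end{enumerate}
Then for every even $D$ with $2k\le D\le\sigma s/(2k)$, some degree-$D$ pseudo-state has $\pE[\Pi_e]=0$ for all $e$.
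\end{proposition}

Section~\ref{sec:refute} supplies the certificate.

\begin{proposition}\label{prop:test}
For each $k\ge3$ there are $1\le\lambda\le\exp(O(k2^k))$, an even $D\le\exp(O(k^3))$, and a polynomial-time test on lists of $\lceil\lambda n\rceil$ clauses, with the following properties. A random list passes with high probability. If a list passes, then $\sum_e\pE[\Pi_e]\ge n$ for every degree-$D$ pseudo-state.
\end{proposition}

\subsection{Freezing}

\begin{lemma}\label{lem:freeze}
Let $k\ge3$. If an $(s,1/4)$-sparse instance has $b\le s/3$ clauses that are not $2$-flexible, then qubits can be frozen so that every clause satisfies (a) or (b) of Proposition~\ref{prop:pseudo} with $t=2$.
\end{lemma}

\begin{proof}
Assume $b\ge1$. Start with the set $\cA$ of these $b$ clauses. While some other clause has two qubits covered by $\cA$, add it to $\cA$. Each addition raises the excess by at least $2$. After $2b$ additions we would have $3b\le s$ clauses of excess at least $4b>\frac54\cdot3b$. So the process stops with $|\cA|<3b$. We freeze the qubits covered by $\cA$; all other clauses then satisfy (b).

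Any $s'\ge1$ clauses of $\cA$ have at least $ks'-2\cdot\frac54s'>0$ qubits that lie in exactly one of them. Hence $\cA$ can be ordered so that each clause has a qubit lying in no earlier clause. Process the clauses in this order. For each one, set its other unassigned qubits arbitrarily, and set the new qubit to a zero of the remaining linear form.
\end{proof}

\subsection{Wrapping Up}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Let $c=c_2/10$. Deleting clauses preserves zero energy, so we may take $\Delta=\exp(ck2^k)$. With high probability the instance is $(s,1/4)$-sparse for $s=\lfloor\frac n{6k^2}(70k^2\Delta)^{-4}\rfloor$. By Theorem~\ref{thm:flexible} and the law of large numbers, with high probability at most $2\Delta^{-10}m$ clauses fail to be $2$-flexible. For large $k$ this is at most $s/3$. Lemma~\ref{lem:freeze} and Proposition~\ref{prop:pseudo}, with $t=2$ and $\sigma=1/4$, give $\sos_D(\cI)=1$ for $D=2\lfloor s/(16k)\rfloor$.

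(ii) Let $\Delta\ge2\lambda$. Split the clauses into $\lfloor m/\lceil\lambda n\rceil\rfloor\ge m/(4\lambda n)$ lists and a remainder, and test each list. If $N$ lists pass, then $\val(\cI)\le\sos_D(\cI)\le1-Nn/m$, and the algorithm outputs this bound. The number of lists is bounded, so with high probability all of them pass. The output is then at most $1-1/(4\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Choose $t$ so that $\theta=(t-2)/2\ge2(A+1)/\epsilon$; then $\sigma=1/2$. By Lemma~\ref{lem:sparse}, with high probability the instance is $(s,\theta)$-sparse with $s\ge n^{1-\epsilon/2}/(7k^2)$. Apply Proposition~\ref{prop:pseudo} to the $t$-flexible clauses, freezing nothing. We obtain a pseudo-state of degree $2\lfloor s/(8k)\rfloor\ge n^{1-\epsilon}$ with zero energy on those clauses.

Let $\beta=\exp(-c_tk2^k)\le1/4$. By Chebyshev's inequality, the remaining clauses form a fraction at most $\sqrt\beta$, except with probability $4/m$. If $k\ge\log_2\log n$, then $\beta m\to0$, so with high probability there are none.
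\end{proof}

\begin{remark}
Fix a large $k$ and condition the Haar measure on $2$-flexibility. This moves the law of a clause by at most $\exp(-c_2k2^k)$ in total variation. The new law is invariant under local unitaries, so Lemma~\ref{lem:true-value} still holds. By Proposition~\ref{prop:pseudo}, linear-degree SoS now has value $1$ at \emph{every} constant density. For this ensemble, the quantum analogue of Feige's hypothesis holds against SoS.
\end{remark}

\section{Zero Sets}\label{sec:zeros}

We prove Theorem~\ref{thm:flexible}. Fix $t\ge2$. In this section, implied constants depend only on $t$.

\subsection{Mahler Measure}

For a form $f\neq0$, define its logarithmic Mahler measure and its \emph{deficit} by
\[ M(f)=\E\log|f|^2,\qquad \dfc(f)=\log\E|f|^2-M(f). \]
Both are finite. If $h$ is obtained by fixing a given set of coordinates to uniformly random values, Jensen's inequality gives
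\begin{equation}\label{eq:monotone}
\dfc(f)\ge\E\dfc(h).
\end{equation}

\begin{lemma}\label{lem:conc}
Let $f\ne0$ be a form on $r$ qubits and let $0\le u\le r$. Each of the two events $\pm(\log|f|^2-M(f))\ge u$ has probability at most $\exp(-u^2/(4r))$.
\end{lemma}

\begin{proof}
As a function of $x_j$ alone, $\log|f|^2$ is a constant plus $\log|\langle a|x_j\rangle|^2$ for some $a\in\B$. So the $j$-th increment of its Doob martingale is an average, over the later coordinates, of variables distributed as $1+\log U$ with $U$ uniform on $[0,1]$. By Jensen's inequality, the conditional moment generating function of the increment at $\alpha\in[-\frac12,\frac12]$ is at most $e^\alpha/(1+\alpha)\le e^{\alpha^2}$. Apply Markov's inequality with $\alpha=\pm u/(2r)$.
\end{proof}

Nearly constant roots force a linear deficit.

\begin{lemma}\label{lem:deficit}
For every form $f\ne0$ on $r$ qubits and all $p_1,\dots,p_r\in\B$,
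\[ \dfc(f)\ge\frac r4-5\sum_{l=1}^r\E\dist(z_l(x),p_l)^2. \]
\end{lemma}

\begin{proof}
Applying local unitaries, assume $p_l=\ket1$ for all $l$. Write $x_l\propto(1,\zeta_l)$. Then $|f|^2=|P(\zeta)|^2/\prod_l(1+|\zeta_l|^2)$, where $P$ is multi-affine and its coefficient vector has norm $\|f\|$. The law of $\zeta_l$ is rotation invariant, and $\Pr[|\zeta_l|^2>u]=1/(1+u)$. Direct integration gives
\[ \E\log|A+B\zeta_l|^2=\log(|A|^2+|B|^2),\qquad \E\log(1+\alpha|\zeta_l|^2)=\frac{\alpha\log(1/\alpha)}{1-\alpha}, \]
where the last expression is $1$ at $\alpha=1$. For $s\in\R^r$ let
\[ \Phi(s)=\E\log|P(e^{s_1}\zeta_1,\dots,e^{s_r}\zeta_r)|^2, \]
so that $M(f)=\Phi(0)-r$. The function $\Phi$ is convex, because torus averages of the plurisubharmonic function $\log|P|^2$ are convex in the logarithms of the radii.

Write $P=A+B\zeta_l$, with $A,B$ independent of $\zeta_l$. Then $z_l\propto(B,-A)$, and
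\[ \frac{\partial\Phi}{\partial s_l}(0)=\frac{d}{ds}\Big|_{s=0}\E\log(|A|^2+e^{2s}|B|^2)=\E\frac{2|B|^2}{|A|^2+|B|^2}=2\E\dist(z_l,p_l)^2. \]
By convexity, at the point $s=-(\log10,\dots,\log10)$ we have
\[ \Phi(0)\le\Phi(s)+\log100\cdot\sum_l\E\dist(z_l,p_l)^2. \]
Cauchy--Schwarz gives $|P(\zeta/10)|^2\le\|f\|^2\prod_l(1+|\zeta_l|^2/100)$, so $\Phi(s)\le\log\|f\|^2+r\frac{\log100}{99}$. Finally $\dfc(f)=\log\|f\|^2+(1-\log2)r-\Phi(0)$, while $1-\log2-\frac{\log100}{99}>\frac14$ and $\log100<5$.
\end{proof}

The next lemma bounds the variation of a root inside a set by the area of that set, however rough the set is.

\begin{lemma}\label{lem:mobius}
Given a nonzero form on two qubits, let $z(a)$ be its root in one coordinate when the other equals $a$. For every measurable $B\subseteq\B$ and independent uniform $a,a'$,
\[ \E\big[\one[z(a),z(a')\in B]\,\dist(z(a),z(a'))^2\big]\le|B|. \]
\end{lemma}

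\begin{proof}
We have $z(a)\propto Ka$ for a nonzero $2\times2$ matrix $K$. If $K$ is singular, then $z$ is constant almost everywhere. Otherwise $z$ is a bijection of $\B$ with Jacobian $J(a)=|\det K|^2/\|Ka\|^4$, and
\[ \dist(z(a),z(a'))^2=\frac{|\det K|^2\,|\det(a,a')|^2}{\|Ka\|^2\,\|Ka'\|^2}\le\sqrt{J(a)J(a')}. \]
So the expectation is at most $\big(\E\one[z\in B]\sqrt J\big)^2\le\E\one[z\in B]J=|B|$.
\end{proof}

\subsection{Low-Degree Functions in $L^1$}

The functions produced by duality can have tall narrow spikes, so we can control only their $L^1$ norms. The two lemmas here hold on any product probability space. They are variants of standard square-function and Stroock--Varopoulos estimates.

Given a reference point $y$, let $x[S]$ be $x$ with its coordinates in $S$ replaced by those of $y$. For a real function $F$ of degree at most $t$, define
\[ \partial_SF(x)=\sum_{R\subseteq S}(-1)^{|S\setminus R|}F(x[R]),\qquad Q(x)=\Big(\sum_S\partial_SF(x)^2\Big)^{1/2}. \]
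Here $\partial_\emptyset F=F$, and $\partial_SF=0$ if $|S|>t$. If $|S|=t$, then $\partial_SF$ depends only on the coordinates in $S$. Also, $\partial_SF(x[j])$ is zero for $j\in S$ and equals $\partial_SF(x)+\partial_{S\cup j}F(x)$ for $j\notin S$. Therefore
\begin{equation}\label{eq:Q}
|F(x)|\le Q(x),\qquad Q(x[j])\le\sqrt2\,Q(x).
\end{equation}

\begin{lemma}\label{lem:square}
For independent random $x$ and $y$, we have $\E Q(x)\le7^t\,\E|F|$.
\end{lemma}

\begin{proof}
For fixed $x,y$, the function $P(R)=F(x[R])$ has degree at most $t$ on the Boolean cube. Exchange $x_i$ with $y_i$ for all $i$ in a uniformly random set $R$; this preserves the joint law. After the exchange, $\partial_SF$ equals $(-2)^{|S|}\sum_{U\supseteq S}\widehat P(U)(-1)^{|U\cap R|}$. So the mean of $Q^2$ over $R$ is $\sum_U5^{|U|}\widehat P(U)^2\le5^t\|P\|_2^2$.

Bonami's inequality $\|P\|_4\le3^{t/2}\|P\|_2$ \cite[Chapter 9]{OD14} and H\"older's inequality give $\|P\|_2\le3^t\|P\|_1$. It remains to note that $\E_{x,y}\|P\|_1=\E|F|$ and $3\sqrt5<7$.
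\end{proof}

\begin{lemma}\label{lem:influence}
Let $V$ have degree at most $t$ and take values in a Euclidean space. Put $\phi=\min(1,\|V\|)$. Then
\[ \sum_j\E\big(\phi(x)-\phi(x^{(j)})\big)^2=O(\E\|V\|). \]
\end{lemma}

\begin{proof}
Let $\Psi$ be the nearest-point projection onto the unit ball. Then $\phi=\|\Psi(V)\|$, and $\|\Psi(u)-\Psi(v)\|^2\le\langle u-v,\Psi(u)-\Psi(v)\rangle$ for all $u,v$. Since $x$ and $x^{(j)}$ are exchangeable, the sum is at most
\[ 2\sum_j\E\langle V(x)-V(x^{(j)}),\Psi(V(x))\rangle=2\E\langle LV,\Psi(V)\rangle\le2\E\|LV\|, \]
where $LV=\sum_S|S|V^{=S}$. The noise operator $T_\rho V=\sum_S\rho^{|S|}V^{=S}$ is an $L^1$ contraction for $0\le\rho\le1$. It is a polynomial of degree at most $t$ in $\rho$, with derivative $LV$ at $\rho=1$. By Lagrange interpolation, $LV$ is a fixed linear combination of $T_0V,T_{1/t}V,\dots,T_1V$.
\end{proof}

\subsection{Stable Roots}

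\begin{proposition}\label{prop:core}
There is $\delta=\delta(t)\in(0,1)$ with the following property. Let $f\ne0$ be a form on $r$ qubits. Suppose a function $F$ of degree at most $t$ satisfies $\E|F|\le\delta$ and $F\ge1$ on $Z(f)$. Then $\dfc(f)\ge\frac15\lfloor r/(2400t)\rfloor$.
\end{proposition}

\begin{proof}
We may assume $r\ge2400t$. All expectations include a uniformly random reference point $y$, so $\E Q=O(\delta)$ by Lemma~\ref{lem:square}. Put
\[ \kappa=\tfrac12\,4^{-t},\qquad \chi(x)=\max\big(0,\,1-4Q(x)/\kappa\big),\qquad Q_j(x)=Q(x[j]). \]
For fixed $y$, both $Q$ and $Q_j$ are norms of vector-valued functions of degree at most $t$. So Lemma~\ref{lem:influence} and~\eqref{eq:Q} give
\begin{gather}
\E(1-\chi)=O(\delta),\qquad\sum_j\E\big(\chi(x)-\chi(x^{(j)})\big)^2=O(\delta),\label{eq:cutoff}\\
\sum_l\beta_{lj}=O(\delta)\ \text{ for each }j,\quad\text{where }\beta_{lj}=\Pr\big[Q_j(x)\le\kappa/2,\ Q_j(x^{(l)})>\kappa\big].\label{eq:beta}
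\end{gather}

\emph{Step 1: each root has few partners.} Fix $l$. Let $w\in Z(f)$ be $x$ with coordinate $l$ replaced by $z_l(x)$. Call $j\ne l$ a \emph{partner at $x$} if $\chi(x)>0$ and $Q_j(w)\le\kappa$.

Suppose that $S$ is a set of $t$ partners. Then $\partial_SF(w)=\partial_SF(x)$, since $l\notin S$. By~\eqref{eq:Q}, $|F(w[R])|\le2^t\kappa$ for every nonempty $R\subseteq S$. Hence
\[ 1\le F(w)\le|\partial_SF(x)|+\sum_{\emptyset\ne R\subseteq S}|F(w[R])|\le\kappa/4+4^t\kappa<1, \]
which is absurd. So there are at most $t-1$ partners at any $x$.

\emph{Step 2: the other coordinates have little influence.} For $j\ne l$ let
\[ I_{lj}=\E\Big[\one\big[\chi(x)>0,\ \chi(x^{(j)})>0\big]\,\dist\big(z_l(x),z_l(x^{(j)})\big)^2\Big]. \]
The event that $j$ is a partner at $x$ or at $x^{(j)}$ contributes at most $2\Pr[j\text{ is a partner at }x]$.

To bound the rest, condition on $y$ and on all coordinates of $x$ except $x_j$. Let $B$ be the set of $a\in\B$ such that replacing $x_l$ by $a$ makes $Q_j>\kappa$. Since $Q_j$ ignores coordinate $j$, both $B$ and $Q_j(x)$ are now fixed. On the remaining event, $Q_j(x)\le\sqrt2\,Q(x)\le\kappa/2$, and both roots lie in $B$. By Lemma~\ref{lem:mobius}, this event contributes at most
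\[ \E\big[\one[Q_j(x)\le\kappa/2]\cdot|B|\big]=\beta_{lj}. \]
Step 1 and~\eqref{eq:beta} now give
\begin{equation}\label{eq:total}
\frac1r\sum_l\sum_{j\ne l}I_{lj}\le2(t-1)+O(\delta).
\end{equation}

\emph{Step 3: the roots are stable under noise.} Let $\nu_l(x)\in\R^3$ be the Bloch vector of $z_l(x)$, and let $g_l=\chi\nu_l$. For unit vectors $\nu,\nu'$ and $\chi,\chi'\in[0,1]$,
\[ \|\chi\nu-\chi'\nu'\|\le|\chi-\chi'|+\min(\chi,\chi')\,\|\nu-\nu'\|. \]
With~\eqref{eq:cutoff} and~\eqref{eq:total}, this gives, for small $\delta$,
\[ \frac1r\sum_{l,j}\E\|g_l(x)-g_l(x^{(j)})\|^2\le16(t-1)+O(\delta)\le16t. \]
Each term with $j=l$ is $O(\delta)$, because $\nu_l$ ignores $x_l$.

Choose a uniformly random set $T$ of size $\lfloor r/(2400t)\rfloor$ and a uniformly random $l\in T$. Let $x'$ be $x$ with the coordinates in $T$ resampled. Given $l$, each $j\ne l$ lies in $T$ with probability at most $1/(2400t)$. So~\eqref{eq:ES} gives $\E\|g_l(x)-g_l(x')\|^2\le\frac1{150}+O(\delta)$. Since $\|\nu_l-g_l\|=1-\chi$, for small $\delta$ we obtain
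\[ \E\dist(z_l(x),z_l(x'))^2=\tfrac14\E\|\nu_l(x)-\nu_l(x')\|^2\le\tfrac34\cdot\tfrac1{150}+O(\delta)\le\tfrac1{100}. \]

Now condition on $T$ and $x'$. Apply Lemma~\ref{lem:deficit}, with $p_l=z_l(x')$, to the restriction of $f$ that fixes the coordinates outside $T$ to those of $x'$. Averaging and using~\eqref{eq:monotone} yields $\dfc(f)\ge|T|/4-5|T|/100=|T|/5$.
\end{proof}

\subsection{From Holes to Small Amplitudes}

\begin{proposition}\label{prop:structure}
There is $c=c(t)\in(0,1)$ such that the following holds for all sufficiently large $k$. Let $f$ be a form on $k$ qubits whose zero set supports no $t$-wise uniform distribution. Then some restriction $g$ of $f$, fixing at most $t$ coordinates, satisfies
\[ \Pr_x\big[\,|g(x)|^2\le e^{-ck}\,2^{-k}\|f\|^2\,\big]\ge\tfrac12. \]
\end{proposition}

\begin{proof}
\emph{Step 1: duality.} The set $Z(f)$ is compact and nonempty. The tuples of $t$-wise marginals of probability measures on $Z(f)$ form a weak-$*$ compact convex set, which misses the uniform tuple. By the Hahn--Banach theorem, there is a continuous $G$ of degree at most $t$ with $\E G=0$ and $G>0$ on $Z(f)$. (For finite alphabets this is the separating polynomial used in~\cite{AOW15}.) Normalize so that $\E|G|=1$.

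\emph{Step 2: a block on which $G$ varies little.} Take $\delta$ from Proposition~\ref{prop:core} and put $N=\lceil(8\cdot7^t/\delta)^2\rceil$. Split the coordinates into $N$ blocks, each of size at least $\lfloor k/N\rfloor$. Apply Lemma~\ref{lem:square} with each block regarded as one coordinate. By Cauchy--Schwarz, some block $T$ has
\[ \E|G(x[T])-G(x)|\le7^t/\sqrt N\le\delta/8. \]
Write $u$ for the coordinates outside $T$, and define
\[ H(u)=\E_{x_T}G(u,x_T),\qquad R(u)=\E_{x_T}|G(u,x_T)-H(u)|,\qquad \cG=\{u:H(u)<0,\ R(u)\le\delta|H(u)|\}. \]
Then $\E R\le\delta/8$, $\E H=0$, and $\E|H|\ge7/8$. So the negative part $H_-$ has mean at least $7/16$. Outside $\cG$ we have $H_-\le R/\delta$. Therefore $\E[|H|\one_\cG]\ge1/4$.

Let $u\in\cG$ and $h_u=f(u,\cdot)$. Then $h_u\ne0$, since otherwise $G(u,\cdot)>0$ everywhere. The function $F=(G(u,\cdot)-H(u))/|H(u)|$ exceeds $1$ on $Z(h_u)$ and has $\E|F|\le\delta$. By Proposition~\ref{prop:core}, there is $\gamma=\gamma(t)\in(0,1)$ such that
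\begin{equation}\label{eq:block}
\dfc(h_u)\ge\gamma k\qquad\text{for all }u\in\cG.
\end{equation}

\emph{Step 3: making $\cG$ likely.} The set $\cG$ may have arbitrarily small measure. However, $H$ is a sum of at most $k^t$ components $G^{=S}$ with $S\cap T=\emptyset$ and $|S|\le t$. One of them has $\E[|G^{=S}|\one_\cG]\ge1/(4k^t)$, while $\E|G^{=S}|\le2^t$. So there is $a\in\B^S$ with
\[ \Pr[\cG\mid u_S=a]\ge p:=\frac1{8(2k)^t}. \]
Let $g$ be $f$ with the coordinates in $S$ fixed to $a$. It is nonzero, because $h_u\neq0$ on $\cG$. From now on we condition on $u_S=a$.

\emph{Step 4: concentration.} Put $\ell=\log(2^{-k}\|f\|^2)$, so that $\E|g|^2\le2^te^\ell$. By Markov's inequality, with probability at least $p/2$ we have both $u\in\cG$ and $\E|h_u|^2\le2^{t+1}e^\ell/p$. For such $u$, \eqref{eq:block} gives $M(h_u)\le\ell-\gamma k+O(\log k)$. Lemma~\ref{lem:conc}, applied to these $h_u$, shows that
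\[ \Pr\big[\log|g|^2\le\ell-\gamma k+O(\sqrt k)\big]\ge p/4. \]
If $M(g)>\ell-\gamma k/2$, then Lemma~\ref{lem:conc} applied to $g$ bounds this probability by $e^{-\Omega(k)}<p/4$. Hence $M(g)\le\ell-\gamma k/2$. One more application of Lemma~\ref{lem:conc} gives the claim with $c=\gamma/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flexible}]
Flexibility is invariant under scaling, so let $\psi$ have independent standard complex Gaussian entries. Since $\E e^{\|\psi\|^2/2}=2^{2^k}$, we have $\|\psi\|^2\le4k2^k$ except with probability $e^{-k2^k}$.

Suppose that this bound holds and that $\psi$ is not $t$-flexible. Apply Proposition~\ref{prop:structure} to the offending form, which has $k$ or $k-1$ qubits. We get a restriction $g$, fixing at most $t+1$ coordinates in total, with $|g|^2\le8ke^{-c(k-1)}$ on a set of measure at least $1/2$.

Fix a net of $O(16^k)$ unit vectors in $\C^2$ that approximates every unit vector within $4^{-k}$, up to phase. Rounding the fixed values to the net changes $|g|$ pointwise by at most $(t+1)4^{-k}\|\psi\|\le2^{-k}$. So one of $e^{O(k)}$ predetermined restrictions $g$ satisfies
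\begin{equation}\label{eq:small}
\Pr_x\big[|g(x)|^2\le\eta\big]\ge\tfrac12,\qquad\text{where }\eta=e^{-ck/2}.
\end{equation}

Consider one predetermined restriction. Its coefficient vector is standard Gaussian, of dimension $N\ge2^{k-t-1}$. Choose an independent Haar-random orthonormal basis for each free qubit, and evaluate $g$ on the resulting product basis. Each basis vector is a uniform point. So if~\eqref{eq:small} holds, then with probability at least $1/3$ over the basis, at least $N/4$ of these values have $|g|^2\le\eta$.

For any fixed basis, the $N$ values are independent standard Gaussians, and this event has probability at most $2^N\eta^{N/4}$ over $\psi$. By Fubini's theorem, \eqref{eq:small} has probability at most $3(2\eta^{1/4})^N=\exp(-\Omega(k2^k))$. A union bound over the restrictions finishes the proof.
\end{proof}

\section{Pseudo-States from Flexible Clauses}\label{sec:pseudo}

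We prove Proposition~\ref{prop:pseudo}. After discretization, the pseudo-distribution and the local orthogonalization below are those of~\cite{BGMT12,BCK15,KMOW17}. We give a short complete proof, because we need clause-dependent distributions and a degree that is independent of the alphabet size. We define closures by a submodular predimension, as in Hrushovski's construction~\cite{Hru93}.

\subsection{Closures}

Delete the frozen qubits and the clauses of type (a). The remaining scopes have size at least $k-1$, and no excess has increased. For a set $U$ of unfrozen qubits, let
\[ \varphi(U)=|U|-\sum_{e\subseteq U}\Big(|e|-\frac{t+1}2\Big). \]
This function is submodular, and $\varphi(U)\le|U|$.

Let $|U|\le s$. Any $s$ scopes cover at least $(k-2-\theta)s>s$ qubits, so $U$ contains $s'<s$ scopes. If $U_0$ is their union, sparsity gives
\begin{equation}\label{eq:predim}
\varphi(U)\ge|U\setminus U_0|+\sigma s'\ge\frac\sigma k|U|.
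\end{equation}

Call $U$ \emph{closed} if $|U|\le s/2$ and $\varphi(W)>\varphi(U)$ for all $W\supsetneq U$ with $|W|\le s$. The empty set is closed. For $|S|\le D$, let $\cl(S)$ be a largest minimizer of $\varphi$ among the supersets of $S$ of size at most $s$. By~\eqref{eq:predim}, $|\cl(S)|\le k|S|/\sigma\le s/2$, so $\cl(S)$ is closed. If $U\supseteq S$ is closed, then
\[ \varphi(U\cup\cl(S))\le\varphi(U)+\varphi(\cl(S))-\varphi(U\cap\cl(S))\le\varphi(U), \]
which forces $\cl(S)\subseteq U$. Thus $\cl(S)$ is the smallest closed superset of $S$.

\subsection{A Classical Pseudo-Distribution}

Partition $\B$ into $K$ cells of equal measure, with diameters tending to $0$ as $K\to\infty$. For each remaining clause, flexibility provides a $t$-wise uniform distribution on the zero set of its restricted form. Record the cell of each coordinate. This gives a $t$-wise uniform distribution on $[K]^e$; let $w_e$ be its density with respect to the uniform distribution. Put $w_U=\prod_{e\subseteq U}w_e$. Below, $x$ has independent uniform coordinates in $[K]$.

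\begin{lemma}\label{lem:peel}
Let $U$ be closed, let $W\supseteq U$ have size at most $s$, and let $g$ be a function of $x_T$ with $T\subseteq W$. Define
\[ g^*(x_U)=\E_{x_{W\setminus U}}\Big[g\prod_{e\subseteq W,\ e\not\subseteq U}w_e\Big]. \]
If $T\subseteq U$, then $g^*=g$. Otherwise $g^*$ depends on fewer than $|T|$ coordinates.
\end{lemma}

\begin{proof}
Simplify the product by two rules. If a variable outside $U\cup T$ occurs in exactly one factor, average it out, replacing that factor by its marginal. If a factor has at most $t$ variables left, it equals $1$ and is discarded.

When neither rule applies, let $\cC$ be the set of surviving clauses. Let $a$ be the number of variable occurrences left in their factors, of which $b$ are occurrences of variables in $U$. Then $a\ge(t+1)|\cC|$. Each remaining variable outside $U\cup T$ occurs at least twice. So at most $(a-b+|T\setminus U|)/2$ variables outside $U$ remain in these factors.

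Let $W'$ be the union of $U$ and the full scopes of the clauses in $\cC$. These clauses have lost $\sum_{e\in\cC}|e|-a$ occurrences, so
\[ \varphi(W')-\varphi(U)\le\frac{a-b+|T\setminus U|}2+\sum_{e\in\cC}|e|-a-\sum_{e\in\cC}\Big(|e|-\frac{t+1}2\Big)\le\frac{|T\setminus U|-b}2. \]
If $\cC\ne\emptyset$, then $W'\supsetneq U$, and closedness gives $b<|T\setminus U|$. Thus $T\subseteq U$ forces $\cC=\emptyset$ and $g^*=g$. If $T\not\subseteq U$, then $b<|T\setminus U|$ whether or not $\cC$ is empty, and $g^*$ depends on at most $|T\cap U|+b<|T|$ coordinates.
\end{proof}

In particular, if $|W|\le s$, then $w_W$ is a probability density whose marginal on each closed $U\subseteq W$ is $w_U$. For a complex function $p$ of degree at most $D$, define
\[ \mathcal L[p]=\sum_{|S|\le D}\E\big[p^{=S}w_{\cl(S)}\big]. \]
If $p$ depends only on a closed set $W$, then $\mathcal L[p]=\E[p\,w_W]$.

\begin{lemma}\label{lem:psd}
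If $p$ has degree at most $j\le D/2$, then $\mathcal L[|p|^2]\ge0$.
\end{lemma}

\begin{proof}
We induct on $j$, the case $j=0$ being clear. For each set $U$ that is the closure of some $j$-set, let $p_U$ be the sum of the components $p^{=S}$ with $|S|=j$ and $\cl(S)=U$. Subtract from $p_U$ a function of $x_U$ of degree less than $j$, chosen so that the difference $y_U$ is orthogonal in $L^2(w_U)$ to all such functions. Then $p=p'+\sum_Uy_U$, where $p'$ has degree less than $j$.

Let $g$ be a function of $x_T$, where either $|T|<j$, or $|T|=j$ and $T\not\subseteq U$. Write $U=\cl(S)$ with $|S|=j$, and let $W=\cl(S\cup T)\supseteq U$. By Lemma~\ref{lem:peel}, $g^*$ depends on fewer than $j$ coordinates. So
\[ \mathcal L[y_U\bar g]=\E[y_U\bar g\,w_W]=\E[y_U\overline{g^*}\,w_U]=0. \]
It follows that $y_U$ is orthogonal to $p'$ under $\mathcal L$.

If $U\ne U'$, then without loss of generality $U'\not\subseteq U$. No set with closure $U'$ is then contained in $U$, so $y_U$ is also orthogonal to $y_{U'}$. Hence $\mathcal L[|p|^2]=\mathcal L[|p'|^2]+\sum_U\E[|y_U|^2w_U]\ge0$.
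\end{proof}

\subsection{Lifting}

\begin{proof}[Proof of Proposition~\ref{prop:pseudo}]
Choose a unit vector in each cell. Together with the frozen values, each $x$ then determines a product state $\ket x$. Define $\pE[O]=\mathcal L[\bra xO\ket x]$. For computational basis states, such a lift appears in~\cite{KN25}.

Fix a unit vector orthogonal to each chosen or frozen vector. Let $\ket{x^{\perp S}}$ be $\ket x$ with the factors in $S$ replaced by these orthogonal vectors. As $S$ ranges over subsets of $[n]$, these states form an orthonormal basis, so
\[ \bra xO^\dagger O\ket x=\sum_S\big|\bra{x^{\perp S}}O\ket x\big|^2. \]
For a Pauli operator $P$ with support $R$, the function $\bra{x^{\perp S}}P\ket x$ vanishes unless $S\subseteq R$, and then it depends only on $x_R$. So if $O$ has degree at most $D/2$, then so does each function $\bra{x^{\perp S}}O\ket x$. By Lemma~\ref{lem:psd}, $\pE$ is a degree-$D$ pseudo-state.

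Clauses of type (a) have $\pE[\Pi_e]=0$. For a clause of type (b), $\pE[\Pi_e]=\E[|f_e|^2w_{\cl(e)}]$. This density contains the factor $w_e$, so it is supported on products of cells that meet the zero set. Thus $\pE[\Pi_e]\to0$ as $K\to\infty$. The degree $D$ does not depend on $K$, and by compactness a subsequential limit is the required pseudo-state.
\end{proof}

\section{Strong Refutation from Near-Product Clauses}\label{sec:refute}

We prove Proposition~\ref{prop:test}. In this section $\|\cdot\|$ is the operator norm. Set
\[ q=16k,\qquad\Lambda=48k,\qquad\eta=\frac{e^{-\Lambda}}{80k},\qquad d=\big\lceil(2^{k+1}/\eta)^{k+1}\big\rceil=\exp(O(k^2)). \]

\subsection{Finding Useful Clauses}

For $j\in[q]$, let $P_j$ be the projector onto $(\ket0+e^{2\pi\mathrm{i}j/q}\ket1)/\sqrt2$. A clause $e$ has \emph{type} $(j_1,\dots,j_k)$ if
\[ \|\Pi_e-P_{j_1}\otimes\dots\otimes P_{j_k}\|\le\eta. \]
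We count such a constant-size comparison as one step. Distinct product projectors are at distance at least $\sin(\pi/q)>2\eta$, so a clause has at most one type. For a fixed unit vector $v$ we have $\Pr[1-|\langle v|\psi_e\rangle|^2\le\eta^2]=\eta^{2(2^k-1)}$. So a clause has a type with probability $p=q^k\eta^{2(2^k-1)}$, and its type is then uniform. Put $\lambda=d/p=\exp(O(k2^k))$.

For a typed clause, write $P_{e,i}=P_{j_i}$, and say that it occupies the $k$ \emph{slots} $(e_i,i,j_i)\in[n]\times[k]\times[q]$. A typed clause is \emph{useful} if each of its slots is occupied at most $2d/q$ times, and it shares at most one qubit with each other typed clause. Let $\cS$ be the set of useful clauses, so that $|\cS|\le2dn$. The list \emph{passes} if $|\cS|\ge dn/2$.

\begin{lemma}\label{lem:pass}
A random list of $\lceil\lambda n\rceil$ clauses passes with high probability.
\end{lemma}

\begin{proof}
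The expected number of typed clauses is at least $dn$. Given one of them, the number of other clauses in any one of its slots is binomial with mean at most $d/q$. By Chebyshev's inequality, some slot of the clause is overloaded with probability at most $4kq/d\le1/5$. It shares two qubits with another clause with probability $O_k(1/n)$. Hence $\E|\cS|\ge3dn/4$ for large $n$. Changing one clause changes $|\cS|$ by $O(kd+k^2)$, so the bounded differences inequality applies.
\end{proof}

\subsection{Local Rounding}

Let $\tau(u)=\min(1,\Lambda^{-1}\log(1/u))$ for $u\in[0,1]$. Then
\begin{equation}\label{eq:product}
u_1\cdots u_k\ge e^{-\Lambda}\Big(1-\sum_i\tau(u_i)\Big).
\end{equation}
Indeed, if the right side is positive, then $\sum_i\log(1/u_i)<\Lambda$.

\begin{lemma}\label{lem:circle}
Every one-qubit density matrix $\xi$ satisfies $\frac1q\sum_{j}\tau(\Tr P_j\xi)\le\frac1{8k}$.
\end{lemma}

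\begin{proof}
We can write $\Tr P_j\xi=(1-\rho\cos\gamma_j)/2$, where $\rho\in[0,1]$ and $\gamma_j\in[0,\pi]$ is the angular distance from $2\pi j/q$ to a fixed angle. This is at least $\frac12\sin^2(\gamma_j/2)\ge\frac12(\gamma_j/\pi)^2$. The $(a+1)$-th smallest $\gamma_j$ is at least $a\pi/q$. Hence
\[ \sum_j\tau(\Tr P_j\xi)\le1+\frac1\Lambda\sum_{a=1}^{q-1}\log\frac{2q^2}{a^2}\le1+\frac{3q}\Lambda=2=\frac q{8k}.\qedhere \]
\end{proof}

We also need a Lipschitz approximate ground state. For a Hermitian matrix $h=h_0I+h_1X+h_2Y+h_3Z$, define the density matrix
\[ \Gamma(h)=\frac12\Big(I-\frac{h-h_0I}{\max(\|h-h_0I\|,\eta)}\Big). \]
Its Bloch vector is the projection of $-(h_1,h_2,h_3)/\eta$ onto the unit ball. Therefore
\begin{equation}\label{eq:Gamma}
\Tr(\Gamma(h)h)\le\lambda_{\min}(h)+\eta,\qquad\|\Gamma(h)-\Gamma(h')\|\le\frac{\|h-h'\|}{2\eta}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
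By Lemma~\ref{lem:pass}, it remains to bound the energy of a list that passes. Let $\pE$ have degree $D=2(2dk^2)^{k+2}=\exp(O(k^3))$.

Measure each qubit $v$ in an independent random Pauli basis. Let $\omega_v$ be the observed eigenvector, and let $\varsigma_v=3\ket{\omega_v}\bra{\omega_v}-I$ be its classical shadow~\cite{HKP20}. If the qubit is in state $\rho$, then $\varsigma_v$ has mean $\rho$. Its trace norm is $3$, and $\Tr P_j\varsigma_v\in[-1,2]$.

Every summand below depends only on the outcomes within distance $k+1$ of some qubit in the hypergraph $\cS$. Each qubit lies in at most $2dk$ useful clauses, so such a ball has at most $D/2$ qubits. On it, $\pE$ is a genuine state and the outcomes have a genuine joint law. We take expectations term by term, and we use only inequalities that hold within one such ball.

For $i=1,\dots,k$ and each qubit $v$, define recursively
\[ h^i_v=\frac1d\sum_{e\in\cS:\,e_i=v}P_{e,i}\prod_{j<i}\Tr(P_{e,j}\xi^j_{e_j})\prod_{j>i}\Tr(P_{e,j}\varsigma_{e_j}),\qquad\xi^i_v=\Gamma(h^i_v). \]
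Let $J_i$ be the largest change in any $h^i_v$ caused by changing a single outcome. The sum has at most $2d$ terms, each with $k-1$ scalar factors of modulus at most $2$. A given shadow appears explicitly in at most one term, since two useful clauses share at most one qubit. By~\eqref{eq:Gamma},
\[ J_i\le\frac{2^k}d+\frac{2^k}\eta\sum_{j<i}J_j,\qquad\text{and so}\qquad J_i\le\frac{2^k}d\Big(1+\frac{2^k}\eta\Big)^{i-1}\le\eta. \]

Let $\bar h$ be $h^i_v$ computed with $\omega_v$ replaced by a fixed default value, so that $\|h^i_v-\bar h\|\le\eta$. Given the other outcomes in the ball, $\bar h$ is fixed and the mean of $\varsigma_v$ is a density matrix. Hence
\begin{equation}\label{eq:hybrid}
\E\Tr(\varsigma_vh^i_v)\ge\E\lambda_{\min}(\bar h)-3\eta\ge\E\lambda_{\min}(h^i_v)-4\eta\ge\E\Tr(\xi^i_vh^i_v)-5\eta.
\end{equation}
For $0\le i\le k$ put
\[ E_i=\sum_{e\in\cS}\E\Big[\prod_{j\le i}\Tr(P_{e,j}\xi^j_{e_j})\prod_{j>i}\Tr(P_{e,j}\varsigma_{e_j})\Big]. \]
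Then $E_0=\sum_{e\in\cS}\pE[\bigotimes_iP_{e,i}]$. Summing~\eqref{eq:hybrid} over $v$ gives $E_{i-1}\ge E_i-5\eta dn$.

By Lemma~\ref{lem:circle} and the bound on slots, for each $v$ and $i$,
\[ \sum_{e\in\cS:\,e_i=v}\tau\big(\Tr P_{e,i}\xi^i_v\big)\le\frac{2d}q\cdot\frac q{8k}=\frac d{4k}. \]
So~\eqref{eq:product} gives $E_k\ge e^{-\Lambda}(|\cS|-dn/4)\ge e^{-\Lambda}dn/4$. The clauses outside $\cS$ have nonnegative energy, and we conclude that
\[ \sum_e\pE[\Pi_e]\ge E_0-\eta|\cS|\ge\frac{e^{-\Lambda}dn}4-(5k+2)\eta dn\ge\frac{e^{-\Lambda}dn}8\ge n.\qedhere \]
\end{proof}

\appendix
\section{Deferred Lemmas}\label{sec:deferred}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Fix $a\le s$ clauses and reveal their $ka$ qubits one at a time. The excess is the number of steps that repeat an earlier qubit. Given the past, a step does so with probability at most $ka/(n-k)\le2ka/n$. Let $j$ be the least integer above $(1+\theta)a$. The excess is at least $j$ with probability at most
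\[ \binom{ka}j\Big(\frac{2ka}n\Big)^j\le\Big(\frac{6k^2a}n\Big)^{(1+\theta)a}. \]
There are at most $(2e\Delta n/a)^a$ choices of the clauses. So the instance fails to be sparse with probability at most
\[ \sum_{a=1}^s\Big(33k^2\Delta\Big(\frac{6k^2a}n\Big)^\theta\Big)^a\le\sum_{a=1}^s\Big(\frac12\Big(\frac as\Big)^\theta\Big)^a, \]
which tends to $0$ as $s\to\infty$.
\end{proof}

\begin{lemma}\label{lem:true-value}
If $\Delta\ge2^{k+2}$, then $\val(\cI)\le1-2^{-k}/3$ with high probability.
\end{lemma}

\begin{proof}
Let $H$ be the sum of the projectors. A random projector $\Pi$ has mean $2^{-k}I$, so $\E\exp(-\Pi)=(1-(1-1/e)2^{-k})I$. Applying the Golden--Thompson inequality one clause at a time gives $\E\Tr\exp(-H)\le2^n\exp(-0.63\cdot2^{-k}m)$. By Markov's inequality, $\lambda_{\min}(H)\le2^{-k}m/3$ has probability at most $2^n\exp(-0.29\cdot2^{-k}m)$. This tends to $0$, since $2^{-k}m\ge4n$.
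\end{proof}

\end{document}
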